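\documentclass[aps,prl,onecolumn]{revtex4}
\usepackage{amsmath,amssymb}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Prob}{\mathbb{P}}
\newcommand{\Nfp}{{\cal N}_{fp}}
\newcommand{\Bin}{\mathrm{Bin}}

\begin{document}

\title{Sensitivity, parity and the onset of complexity in Boolean networks}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The clustering of fixed points in random Boolean networks is analyzed
rigorously, for any number $K$ of inputs and any mixture of function
classes. Typical fixed points have a clustered phase if and only if the
mean sensitivity of the functions exceeds one. For these fixed points,
the conjecture that only the AND-OR class escapes clustering is therefore
true for $K\le3$ and false for every $K\ge4$. We bound the clustering point
from both sides and prove that, for every $K$, the pure XOR class is its
unique minimizer. The restriction to typical fixed points is necessary:
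for large $K$, rare fixed points of a suitable class form exponentially many
clusters far below the XOR threshold.
\end{abstract}

\maketitle

{\it Introduction ---} In a Boolean network, each regulated gene is a
logical function of a few other genes \cite{Kauffman}. If only a fraction
$\alpha<1$ of the genes is regulated, the mean number of fixed points is
exponentially large, and one may ask how they are arranged. Correale,
Leone, Pagnani, Weigt and Zecchina \cite{CLPWZ,CLPWZ2} studied this
question with the cavity method. For functions of $K=2$ inputs they
predicted that the fixed points break into exponentially many distant
clusters at a density $\alpha_d$. For general $K$ they made two statements,
based on $K=3$ and on partial numerical checks beyond it: (i) the pure XOR
class has the smallest $\alpha_d$ of all mixtures of classes, and (ii),
as a conjecture, the AND-OR class is the only one that never clusters.

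To our knowledge neither statement has been decided. Later work
computed moments of the number of fixed points, for $K=2$ in \cite{LPPZ}
and for networks without free external variables in \cite{MTBD}. The latter
paper finds a single cluster in the frozen phase and possibly several in
the chaotic phase, in a setting where the mean number of fixed points is
of order one. Meanwhile the clustering transition of a constraint
satisfaction problem has come to be defined by the onset of point-to-set
correlations, or reconstruction, in a uniformly chosen solution
\cite{MM,KMRSZ}. Rigorous results cover families of symmetric constraints
\cite{MRT,MR} and random $k$-SAT at large $k$ \cite{WYYZ}. They do not
provide the comparison between all functions of a given arity that (i)
and (ii) require.

Here we decide both statements for typical fixed points. We first
bound $\alpha_d$ for an arbitrary ensemble (Theorem 1). We then
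replace (ii) by an exact criterion, which also holds for clusters defined
by Hamming distance (Theorem 2), and prove (i) for every $K$ (Theorem 3).
The calculation in \cite{CLPWZ} counts clusters regardless of their size.
We show that (i) fails for large $K$ if arbitrarily rare clusters are
admitted (Theorem 4).

\medskip
{\it The model ---} Fix $K\ge2$ and $0<\alpha<1$. There are $N$ spins
$\sigma_i=\pm1$, of which $M=\alpha N$ are regulated and $n=N-M$ are
external (we ignore rounding). A fixed point satisfies
\begin{equation}
\sigma_a=F_a(\sigma_{a_1},\dots,\sigma_{a_K}),\qquad a=1,\dots,M .
\end{equation}
We call each equation a {\it gate} and its $K$ input positions {\it
slots}. The indices $a_j$ are independent and uniform in $\{1,\dots,N\}$.
The $F_a$ are independent copies of a random function $F$ whose law is
invariant under negation of the output or of any input. A {\it class} is
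an orbit under these negations and input permutations, so all mixtures of
classes are allowed.

Let $W_k=\E\sum_{|S|=k}\hat F(S)^2$ be the mean Fourier weight of $F$ at
level $k$, and put
$$
B(\rho)=\sum_kW_k\rho^k,\qquad \lambda=B'(1).
$$
The {\it mean sensitivity} $\lambda$ is the expected number of pivotal
slots at a random input, i.e.\ of slots whose flip changes the output. It
is the usual control parameter of damage spreading \cite{DP,SK}.

The number of fixed points has mean $\E\Nfp=2^n$. A short frustrated
loop can destroy all of them, so we fix any $\epsilon\in(0,1)$ and
{\it state all theorems conditionally on} $\Nfp\ge\epsilon2^n$. We show
below that the probability of this event stays bounded away from zero.
``With high probability'' (w.h.p.) refers to $N\to\infty$. Expected
counts in the proofs are unconditioned.

Write $\langle\cdot\rangle$ for the uniform average over fixed points. Two
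variables are adjacent if they share a gate. Let $\mu_{i,r}$ be the
conditional mean of $\sigma_i$ given all spins at distance at least $r$
from $i$. The point-to-set correlation and the clustering point are
\begin{equation}\label{eq:C}
C(\alpha)=\lim_{r\to\infty}\lim_{N\to\infty}\frac1N\sum_i
\left[\langle\mu_{i,r}^2\rangle-\langle\sigma_i\rangle^2\right],
\qquad \alpha_d=\inf\{\alpha:C(\alpha)>0\},
\end{equation}
with $\alpha_d=1$ if the set is empty. We will see that the inner limit
exists in probability. For geometric statements, join two fixed points if
their Hamming distance is at most $L$, and call the resulting components
{\it $L$-clusters}.

\medskip
{\it Pairs of fixed points ---} We need a version of the
second-moment calculations of \cite{LPPZ,MTBD} for general ensembles. On
two configurations at distance $d$, a random gate function takes different
values with probability $g(d/N)$, where
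$g(s)=[1-B(1-2s)]/2\le\lambda s$. The expected number of ordered pairs of
fixed points at distance $d$ that differ in $j$ external spins is thus
\begin{equation}\label{eq:pairs}
2^n\binom nj\,\Prob[\Bin(M,g(d/N))=d-j].
\end{equation}
The sum over $j$ equals $4^n\Prob[\Bin(n,\frac12)+\Bin(M,g(d/N))=d]$. In
terms of the overlap $\rho=1-2d/N$, the mean of this sum of binomials is
$d+N\phi(\rho)/2$, where $\phi(\rho)=\rho-\alpha B(\rho)$.

On $[0,1]$ the function $\phi$ is concave, with $\phi(0)\le0$ and
$\phi(1)=1-\alpha$. For $\rho<0$ we have
$\phi(\rho)\le\phi(0)+(1-\alpha)\rho$. Hence $\phi$ has a unique zero
$\rho_*$, and $|\phi(\rho)|\ge(1-\alpha)|\rho-\rho_*|$. Apply the local
Gaussian bound to the first binomial and Hoeffding's inequality to the
second. The expected number of pairs with overlap $\rho$ is then
\begin{equation}\label{eq:gauss}
O(N^{-1/2})\,4^ne^{-cN(\rho-\rho_*)^2},
\end{equation}
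where $c$ denotes positive constants independent of $N$. So
$\E\Nfp^2=O(4^n)$, and the Paley--Zygmund inequality bounds
$\Prob[\Nfp\ge\epsilon2^n]$ away from zero. On this event,
Eqs.~(\ref{eq:pairs}), (\ref{eq:gauss}) and Markov's inequality show that
two random fixed points have overlap $\rho_*+o(1)$, and overlap $o(1)$ on the
external spins. Thus, in probability,
\begin{equation}\label{eq:marg}
\frac1N\sum_i\langle\sigma_i\rangle^2\to\rho_*,\qquad
\frac1N\sum_{i\ \rm external}\langle\sigma_i\rangle^2\to0 .
\end{equation}

We also use planting \cite{AC}. Draw a network with functions
$\tilde F_a$ and an independent uniform $\sigma$, and set
$s_a=\sigma_a\tilde F_a(\sigma_{a_1},\dots,\sigma_{a_K})$ and
$F_a=s_a\tilde F_a$. The new network has density $\Nfp/2^n$ relative to the
original ensemble, and $\sigma$ is a uniform fixed point of it. Our
conditioned law is at most a constant times this planted law, so
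high-probability statements carry over to it.

\medskip
{\it Bounds on the clustering point ---} Leave each input of $F$ free with
probability $q=1-v$, and fix the others uniformly at random. This gives a
function $f$ of $m\sim\Bin(K,q)$ variables, with Fourier weights $w_k$.
Let $V_f=1-w_0$ and $R_f=w_1/V_f$, with $R_f=0$ for constant $f$. Define
$$
V(q)=\E V_f=1-B(v),\qquad R(q)=\E R_f,\qquad A(q)=R(q)/q .
$$
Because $f$ is two-valued, $\E[\sigma_j|f]$ has mean square
$\hat f(j)^2/V_f$. Therefore
\begin{equation}\label{eq:A}
A(q)=\sum_{j=1}^K\E\Big[\E[\sigma_j\,|\,F,\ F(\sigma),\
\text{revealed inputs}]^2\Big],
\end{equation}
where each input other than $j$ is revealed with probability $v$. In
particular $A$ is a non-increasing polynomial on $[0,1]$ with $A(0)=\lambda$.

There are analogous quantities for logical implication. Let $A_+$ be the sum
(\ref{eq:A}) with the square replaced by the indicator that it equals one,
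and let $R_+=qA_+$ and $V_+=\Prob[V_f>0]$. Finally, define an increasing
function $\gamma(y)$ on $y\ge1$ by
$$
y=\frac t{1-e^{-t}},\qquad\gamma=\frac{e^t-1}t,\qquad t\ge0,
$$
so that $y\gamma=e^t$ and $\gamma(1)=1$. Consider the condition
\begin{equation}\label{eq:cond}
\alpha A(q)\ge1\quad\text{and}\quad
D(q):=R(q)\,\gamma(\alpha A(q))-V(q)\ \ge\ \beta:=\frac{1-\alpha}\alpha .
\end{equation}
It is closed, and it is preserved when $\alpha$ increases. Let $\alpha_-$
be the least $\alpha<1$ at which it holds for some $q\in[0,1]$, or $1$ if
there is none. Define $\alpha_+$ in the same way from $A_+,R_+,V_+$.

\smallskip
{\bf Theorem 1.} {\it For every ensemble,
$\alpha_-\le\alpha_d\le\alpha_+$, and $C(\alpha)>0$ for all
$\alpha\in(\alpha_d,1)$.}
\smallskip

To prove this, look at the planted network around a random variable. It
converges to a tree in which each variable feeds a Poisson$(K\alpha)$
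number of further gates, through uniform slots. A variable that was not
reached as an output also has a gate of its own with probability $\alpha$.
The spins are independent and uniform. We observe the tree, the
$\tilde F_a$ and the $s_a$ down to depth $r$, and the spins at depth $r$.

Call $\E[\E[X|Y]^2]$ the {\it strength} of a channel from a uniform spin
$X$ to an observation $Y$. Let $v_r=1-q_r$ be the strength for the root,
and $u_r$ the strength for a root without a gate of its own. By the Markov
property both decrease in $r$, to limits $v=1-q$ and $u$. Neighborhoods of
two random variables are asymptotically independent, so
$N^{-1}\sum_i\langle\mu_{i,r}^2\rangle\to v_r$ in probability, and the
average over external spins tends to $u_r$. Every term in (\ref{eq:C}) is
nonnegative, so (\ref{eq:marg}) gives
\begin{equation}\label{eq:Cu}
C=v-\rho_*\ge(1-\alpha)u .
\end{equation}

All these channels are symmetric. A flip of the root is compensated by
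changing $s_a$ at its own gate and negating the relevant argument of
$\tilde F_a$ at the gates it feeds. We can therefore use the comparison with
erasure channels of Roozbehani and Polyanskiy \cite{RP}, which was applied
to hypertrees in \cite{GP}. Suppose that $Y$ depends on a spin $T$ and on
other data $Z$ only through a spin $X$, by a symmetric channel of strength
$\eta$. Then
\begin{equation}\label{eq:erase}
\E\big[\E[T|Z,Y]^2\big]\le(1-\eta)\,\E\big[\E[T|Z]^2\big]
+\eta\,\E\big[\E[T|Z,X]^2\big].
\end{equation}
Indeed, given $Z$, the mean $\E[T|X]$ is affine in $X$. It is thus enough
to show ${\rm Var}\,\E[X|Y]\le\eta\,{\rm Var}X$ for any bias $b=\E X$. A
symmetric channel is a binary symmetric channel with an observed random
correlation $\xi$, where $\E\xi^2=\eta$. For fixed $\xi$ the variance is
$\xi^2(1-b^2)^2/(1-\xi^2b^2)\le\xi^2(1-b^2)$, as required.

By (\ref{eq:erase}), strengths can only grow if we replace the subtrees,
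one at a time, by channels that reveal the spin with probability equal to
their strength and otherwise erase it. A gate then informs its output with
strength at most $1-V(q_r)$. It informs an input only if its output is
revealed, hence with strength at most $u_rA(q_r)/K$. A second use of
(\ref{eq:erase}) combines the gates at the root:
\begin{equation}\label{eq:rec}
1-u_{r+1}\ge e^{-\alpha u_rA(q_r)},\qquad
q_{r+1}\ge(1-u_{r+1})\,[1-\alpha+\alpha V(q_r)] .
\end{equation}
If $u=0$, the second inequality gives $\phi(v)\le0$, so $v\le\rho_*$ and
$C=0$. With (\ref{eq:Cu}), this shows that $C>0$ exactly when $u>0$.
Lowering $\alpha$ amounts to deleting gates at random, which cannot
increase $u$. This proves the last claim of the theorem.

If $u>0$, put $t=-\ln(1-u)$. The first inequality gives
$\alpha A\ge t/u>1$, so $e^t\le\alpha A\,\gamma(\alpha A)$. The second one
then yields (\ref{eq:cond}). Hence $\alpha_d\ge\alpha_-$.

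For the upper bound we follow logical implications, as in \cite{Sem}.
Call a spin {\it forced} if it lies at depth $r$, or if its value is
implied by one gate below it in the tree together with the forced spins
below that gate. By symmetry, being forced is independent of the value of
the spin. The probabilities of being forced therefore obey (\ref{eq:rec})
with equality, with $A_+,V_+$ in place of $A,V$, starting from
$(u_0,q_0)=(1,0)$. For $\alpha>\alpha_+$, choose $\bar q$ satisfying the
corresponding condition (\ref{eq:cond}) with $y=\alpha A_+(\bar q)>1$, and
let $\bar u=1-e^{-t(y)}$. Since $A_+$ decreases and $V_+$ increases, the
recursion preserves the inequalities $u_r\ge\bar u$ and $q_r\le\bar q$.
Strength is at least the probability of being forced, so $u\ge\bar u>0$.
$\square$

For the pure XOR class we have $A=A_+=A_K:=Kv^{K-1}$ and
$V=V_+=V_K:=1-v^K$. The bounds coincide, and we write $\alpha_K$ for their
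common value. At $K=2$ the recursion is the leaf-removal recursion of
\cite{CLPWZ}, with $t_{out}=1-u$ and $t_{in}=q$. That paper gives the XOR
values $0.8839$, $0.782$ and $0.699$ for $K=2,3,4$.

Consider next the $K=2$ mixture of \cite{CLPWZ}, with XOR weight $x$ and
AND-OR weight $1-x$. Direct evaluation gives
\begin{align*}
A&=1+x-\tfrac13(1+5x)q, & V&=(1+x)q-\tfrac14(1+3x)q^2,\\
A_+&=1+x-\tfrac12(1+3x)q, & V_+&=(1+x)q-xq^2 .
\end{align*}
As $x\to0$, condition (\ref{eq:cond}) forces $q=O(x)$ and then
$\beta=O(x^2)$. Since $\gamma'(1)=1$, the two versions of $D$ are
$qx-5q^2/12$ and $qx-q^2$, up to $O(x^3)$. Maximizing over $q$ shows that
the clustering line meets $\alpha=1$ quadratically:
$$
\tfrac14x^2-O(x^3)\le1-\alpha_d(x)\le\tfrac35x^2+O(x^3).
$$

\medskip
{\it Clustering of solutions and sensitivity ---} Whether a clustered
phase exists at all depends on the ensemble only through $\lambda$.

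\smallskip
{\bf Theorem 2.} {\it
(a) $\alpha_d<1$ if and only if $\lambda>1$.

(b) If $\alpha\lambda<1$, then w.h.p.\ one $(\ln N)^2$-cluster contains a
fraction $1-o(1)$ of the fixed points.

(c) If $\lambda>1$ and $\alpha$ is close enough to $1$, there is
$\delta>0$ such that w.h.p.\ all fixed points fall into groups of diameter
below $\delta N$, at mutual distances above $2\delta N$, each holding a
fraction at most $e^{-cN}$ of them.}
\smallskip

For (a), $A\le\lambda$ makes (\ref{eq:cond}) impossible when
$\alpha\lambda<1$. If $\lambda>1$, use $A_+(0)=V_+'(0)=\lambda$. At
$\alpha=1$ we get
$R_+\gamma(A_+)-V_+=q\lambda[\gamma(\lambda)-1]+o(q)>0$ for small $q>0$.
By continuity $\alpha_+<1$.

For (c) we use the forbidden-distance argument of \cite{MMZ,AR}. Since
$g'(0)=\lambda>1$, there are $\delta,b>0$ such that
$\alpha g(s)\ge s+b$ on $[\delta,2\delta]$ for all $\alpha$ near $1$. By
(\ref{eq:pairs}) and Hoeffding's inequality, the expected number of pairs
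with $\delta N\le d\le2\delta N$ is at most $N4^ne^{-2b^2N}$. This tends to
zero for $\alpha$ near $1$. Being closer than $\delta N$ is then an
equivalence relation on the fixed points. Also $\phi(1-2\delta)>0$, so
$1-2\delta>\rho_*$. By (\ref{eq:gauss}), w.h.p.\ at most $4^ne^{-cN}$ pairs
are equivalent, which bounds the size of each group.

For (b), let $L=(\ln N)^2$. The binomial in (\ref{eq:pairs}) has mean at
most $\alpha\lambda d$. For bounded $j$, Chernoff's bound therefore makes
(\ref{eq:pairs}) $O(2^nN^je^{-cd})$. This gives two estimates.

(E1) The expected number of pairs with $j=0$ is $O(2^n)$.

(E2) For fixed $J$, the expected number of pairs with $j\le J$ and $d>L$
is $o(2^n)$.

Next flip one external spin $i$ of the planted fixed point. Let $\Delta$
be the set of variables reachable from $i$ through pivotal slots, including
$i$. If no gate has two slots wired to $\Delta$, flipping $\Delta$ gives
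another fixed point. Otherwise there is a tree made of at most two pivotal
paths from $i$, together with an extra edge inside it or an outside gate
with two slots wired to it. By sign invariance, the pivotal slots are
independent of the wiring. The expected number of such trees with $k$
gates is thus at most $(k+1)^2(\alpha\lambda)^k$, and the extra wiring has
probability $O((k+1)^2/N)$. The sum over $k$ is $O(1/N)$. With (E2) we
obtain a third estimate.

(E3) The expected number of pairs $(\sigma,i)$, with $\sigma$ a fixed
point and $i$ external, such that no fixed point within distance $L$ of
$\sigma$ differs from it in exactly the external spin $i$ (and in any
regulated spins), is $O(2^n)$.

By Markov's inequality, the counts in (E1) and (E3) are at most a constant
times $2^n$, with probability as close to one as we wish. Suppose that on
this event the $L$-clusters can be split into two families, each holding a
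fixed positive fraction of the fixed points. Project both families onto the
cube of external spins. By (E1) and the Cauchy--Schwarz inequality, both
projections have density bounded below. By (E3), both have $O(2^n)$
boundary edges.

Friedgut's theorem \cite{Fri} states that a subset of the $n$-cube with at
most $I2^n$ boundary edges differs in at most $\epsilon'2^n$ points from a
set defined by a number of coordinates depending only on $I$ and $\epsilon'$.
There is hence a common set of $J=O(1)$ coordinates such that each
projection fills at least $2/3$ of some subcube obtained by fixing them.
Matching the remaining coordinates gives at least $2^{n-J}/3$ pairs with
$j\le J$ that lie in different $L$-clusters. By (E2) this has vanishing
probability. So w.h.p.\ no such split exists, which proves (b). $\square$

We can now decide statement (ii). For a single class, $2^{K-1}\lambda$ is
the number of edges of the $K$-cube on which the function changes. The
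AND-OR class has $\lambda=K/2^{K-1}\le1$. For $K=2$, the only other class
depending on both inputs is XOR, with $\lambda=2$. For $K=3$, a nonempty set
of at most four vertices has at most four boundary edges only if it is a
vertex, an edge or a face, and the last two ignore an input. So (ii) holds
for $K\le3$. For every $K\ge4$, however, the class of
$$
x_1\wedge\dots\wedge x_{K-2}\wedge(x_{K-1}\vee x_K),\qquad
\lambda=(3K-4)/2^{K-1}\le1,
$$
has $C=0$ and one dominant cluster at all $\alpha<1$. The same holds for any
function that is true on an odd number $s\le2^{K-1}/K$ of inputs. Such
functions depend on all $K$ variables, and a class has at most $2^{K+1}K!$
members. The number of exceptions to (ii) thus grows doubly exponentially
in $K$.

\medskip
{\it Beyond $K=2$: the XOR class clusters first ---} We turn to statement
(i). A gate with several unknown inputs can reveal more than an XOR gate,
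which reveals nothing in that case. So the recursions (\ref{eq:rec}) cannot
be compared term by term, and we will compare them at different values of
$q$.

\smallskip
{\bf Theorem 3.} {\it For every $K\ge2$ and every ensemble,
$\alpha_d\ge\alpha_K$, with equality only for the pure $K$-XOR class.}
\smallskip

The proof starts with three groups of estimates.

{\it 1. The function $\gamma$.} Put $\Gamma=\gamma-1$, $z=y-1$ and
$w=1-1/\gamma$. Differentiating the identity $y-\ln y=1/\gamma+\ln\gamma$
gives $d\ln\gamma/d\ln y=z/w$. We claim that $z/w\ge1+2z/3$. In terms of $t$
this reads $t^2+t\sinh t-4(\cosh t-1)\ge0$, and all Taylor coefficients of
the left side are nonnegative. It follows that
\begin{equation}\label{eq:gamma}
\frac{d\ln\gamma}{d\ln y}\ge\frac{2y+1}3,\qquad
\frac{d\ln\Gamma}{d\ln y}=\frac z{w^2}\ge\max\Big(\frac83,\frac yz\Big),
\qquad z\ge\frac{3\Gamma}{3+\Gamma}.
\end{equation}
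In particular $\gamma/y$, $\Gamma/y^{8/3}$ and $\Gamma/(y-1)$ are
non-decreasing.

{\it 2. Boolean functions.} Let $f$ have $m\ge1$ variables and sensitivity
$I_f=\sum_kkw_k$. Clearly $R_f\le1$ and $V_f\ge I_f/m$. For $m=1$ we have
$R_f=w_1=I_f$. Since $R_f=w_1+w_0R_f$, also
\begin{equation}\label{eq:F1}
R_f\le w_0+w_1\le m-I_f\qquad(m\ge2).
\end{equation}
We further claim that
\begin{equation}\label{eq:F2}
R_f\le V_f\quad(m\le3),\qquad 5R_f\le1+4V_f\quad(\text{all }m).
\end{equation}
Let $f$ take its rarer value on a set $S$ of measure $p$, so that
$V_f=4p(1-p)$. Then $\sqrt{w_1}=2\E[1_S\Lambda]$ for a linear form
$\Lambda$ with $\E\Lambda^2=1$. This form is symmetrically distributed and has
$\E\Lambda^4\le3$. H\"older's inequality for its positive part gives
$$
R_f\le\frac1{2(1-p)},\qquad R_f\le\frac{\sqrt{3p/2}}{1-p}.
$$
The first bound is at most $V_f$ for $p\ge1/5$, and at most $(1+4V_f)/5$ for
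$p\ge0.15$. For $p\le0.15$ the second is at most
$\frac45\sqrt{V_f}\le(1+4V_f)/5$. When $m\le3$, the only nonconstant case
with $p<1/5$ is $p=1/8$, where $R_f=3/7<7/16=V_f$. This proves
(\ref{eq:F2}).

Averaging the first inequality of (\ref{eq:F1}) over restrictions gives
$R\le\E w_1+\E[w_0;m\ge2]=\sum_kW_kb_k$, where
$$
b_k=kqv^{k-1}+v^k-v^K-(K-k)qv^{K-1}.
$$
Here $b_{k+1}-b_k=qv^{k-1}(v^{K-k}-kq)$, which is nonnegative for $q\le1/K$
by Bernoulli's inequality. Since $b_K=qA_K$,
\begin{equation}\label{eq:AK}
A(q)\le A_K(q)\qquad(q\le1/K).
\end{equation}

{\it 3. The XOR threshold.} Write $R_K=qA_K$, and $D_K$ for the XOR
version of $D$. We will use the points
$$
q_0=\frac1{2K-1},\qquad q_1=\frac1K,\qquad q_2=\frac1{3K-2},
$$
with $v_i=1-q_i$ (these indices no longer denote depth). For XOR, the
second part of (\ref{eq:cond}) reads $q\,y\gamma(y)+\alpha v^K\ge1$ with
$y=\alpha A_K$. Note that $y\gamma(y)\ge E$ is equivalent to
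$y\ge E\ln E/(E-1)$.

For $K=3$ the condition holds at $\alpha=0.79$, $q=1/8$, where $y>1.814$
and $y\gamma>3.8$. For $K=4$ it holds at $\alpha=0.71$, $q=q_2$, where
$y>2.07$ and $y\gamma>5.35$. For $K\ge5$, the bound
$v_2^{K-1}\ge e^{-1/3}$ shows that $A_K$, $qA_K^2$ and $v^K$ at $q_2$ exceed
$3.5$, $0.98$ and $0.66$, and hence their values for $K=4$. As $\gamma/y$ is
non-decreasing, the condition again holds at $\alpha=0.71$. So at
$\alpha=\alpha_K$,
\begin{equation}\label{eq:beta}
\beta>0.265\quad(K=3),\qquad\beta>0.408\quad(K\ge4).
\end{equation}

Now take any ensemble other than pure XOR, so that $\theta=\lambda/K<1$.
Set $\alpha=\alpha_K<1$ and suppose that (\ref{eq:cond}) holds at some
$q$. We will find $q'$ with $\alpha A_K(q')\ge1$ and $D_K(q')>\beta$. Since
$R_K\le V_K$, the first inequality is then strict too. So XOR satisfies
(\ref{eq:cond}) slightly below $\alpha_K$, a contradiction. This will give
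$\alpha_d\ge\alpha_->\alpha_K$.

{\it Case $K=2$.} Let $x<1$ be the XOR weight. All other functions have
sensitivity at most one, so $1<A\le xA_K+1-x$. Hence $x>0$, $A\le A_K$ and
$\alpha A-1\le x(\alpha A_K-1)$, which gives
$\Gamma(\alpha A)\le x\Gamma(\alpha A_K)$. By (\ref{eq:F2}),
$V-R\ge x(V_K-R_K)$. Thus $\beta\le D=R\,\Gamma(\alpha A)-(V-R)\le xD_K$,
and $q'=q$ works.

{\it Case $K\ge3$, $q\le q_0$.} Put $h=v^{1-K}-1$. Since
$\E[I_f|m]=m\theta$, Eq.~(\ref{eq:F1}) and $V_f\ge I_f/m$ give
$$
A\le[\theta+(1-\theta)h]A_K,\qquad V\ge\theta V_K .
$$
For $K=3$ we have $h\le9/16$ and $V_K\le0.488$. For $K\ge4$ we have
$h\le\sqrt e-1$ and $V_K\le1-\frac67e^{-1/2}<0.481$. In both cases
(\ref{eq:beta}) implies $h^2(\beta+V_K)<\beta$. Using the monotonicity of
$\gamma/y$ and then the convexity of the square,
$$
\Big(\frac A{A_K}\Big)^2R_K\gamma(\alpha A_K)\ge R\gamma(\alpha A)
\ge\beta+\theta V_K>[\theta+(1-\theta)h^2](\beta+V_K)
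\ge\Big(\frac A{A_K}\Big)^2(\beta+V_K).
$$
Again $q'=q$ works.

{\it Case $K\ge3$, $q\ge q_0$.} Put $\ell=K-1$, $y_0=\alpha A_K(q_0)$ and
$R_0=R_K(q_0)=\frac12(1+q_0)v_0^\ell$, and note that
$v_0^\ell\ge e^{-1/2}$. We first show that
\begin{equation}\label{eq:key}
\beta\le R_0\Gamma(y_0)+\omega,\qquad
\omega=0\ \ (K=3),\qquad\omega=\tfrac1{120}\ \ (K\ge4).
\end{equation}
If $q\le q_1$, then (\ref{eq:F2}) gives
$R-V\le\frac15\Prob[m\ge4]\le\frac15\binom K4K^{-4}\le\omega$. By
(\ref{eq:AK}), $D\le R_K\Gamma(\alpha A_K)+\omega$. The right side decreases
in $q$, because $qA_K^2$ decreases for $q\ge q_0$ and $\Gamma/y$ is
non-decreasing in $y$. This gives (\ref{eq:key}).

If $q\ge q_1$, then $A(q)\le A(q_1)\le A_K(q_1)$. From $R\le1$ and
(\ref{eq:F2}) we get $D\le\max\{\frac14,\Gamma(\alpha A_K(q_1))\}$. Since
$\beta>\frac14$ and $v_0/v_1=1+q_0$, Eq.~(\ref{eq:gamma}) yields
$\beta\le(1+q_0)^{-8\ell/3}\Gamma(y_0)$. It remains to check that
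$R_0(1+q_0)^{8\ell/3}\ge1$. For $K=3$ this product is
$0.384\cdot1.2^{16/3}>1.01$. For $\ell\ge3$, the inequality
$\ln(1+s)\ge2s/(2+s)$ bounds its logarithm below by
$$
\frac{2+16\ell/3}{4\ell+3}-\frac12-\ln2\ \ge\ \frac65-\frac12-\ln2>0 .
$$

For $K=3$, Eq.~(\ref{eq:key}) is impossible: $y_0<1.517$, so
$\Gamma(y_0)<0.625$ by (\ref{eq:gamma}), and $R_0\Gamma(y_0)<0.24$.

For $K\ge4$ we have $0.30<R_0<0.36$. Equations (\ref{eq:beta}) and
(\ref{eq:key}) give $R_0\gamma(y_0)>0.69$ and $\Gamma(y_0)>1.1$, so
$y_0>1.8$. By (\ref{eq:gamma}), $d\ln\gamma/d\ln y\ge23/15$ beyond $y_0$.
Therefore
$$
\frac{R_K(q_2)\gamma(\alpha A_K(q_2))}{R_0\gamma(y_0)}
\ge\frac{q_2}{q_0}\Big(\frac{v_2}{v_0}\Big)^{38\ell/15}
=\frac23\Big(\frac{6\ell+3}{6\ell+2}\Big)^{1+38\ell/15}
\ge\frac23\exp\frac{1+38\ell/15}{6\ell+5/2}>1.014,
$$
where the last exponent is smallest at $\ell=3$. By convexity of
$j\mapsto v_2^j$, and since $v_2^\ell\le0.729$ and $q_0/q_2\ge10/7$,
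$$
V_K(q_2)=q_2\sum_{j=0}^\ell v_2^j\le0.865\,Kq_2\le e^{-1/2}Kq_0\le R_0 .
$$
Together these give
$D_K(q_2)\ge R_0\Gamma(y_0)+0.014\cdot0.69>R_0\Gamma(y_0)+\omega\ge\beta$.
So $q'=q_2$ works. $\square$

\medskip
{\it Rare clusters ---} Condition (\ref{eq:cond}) implies
$\gamma(K\alpha_K)\ge(1-\alpha_K)/\alpha_K$, so $K\alpha_K\to\infty$.
Clusters of atypical fixed points can appear much earlier.

\smallskip
{\bf Theorem 4.} {\it There is a constant $\kappa$ with the following
property. For all large $K$ there is a class with $\lambda<1$ whose fixed
points at $\alpha=\kappa/K$ form, w.h.p., at least $2^{N/2}$ distinct
$(\alpha N/16)$-clusters.}
\smallskip

We use bits in place of spins, and take first $\kappa$ and then $K$ large.
Choose a binary linear code of length $K$ and codimension
$r=\lfloor K/\kappa^4\rfloor$, with distance at least $K/\kappa^5$ and dual
distance at least $K/3$. A random parity-check matrix provides one, by the
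union bound. Take the class of its indicator function, which has
$\lambda=2K2^{-r}<1$. The output of a gate is determined by the syndrome of
its suitably negated inputs. Call the gate {\it on} if this syndrome is zero.

We first construct many fixed points with most gates on. A {\it relation} is
a choice of one dual codeword per gate such that the sum of the
corresponding linear forms contains no external variable. There are at most
$2^{rM}\le2^{N/\kappa^3}$ choices. A choice with more than $M/\kappa^3$
nonzero words involves $T\ge N/(3\kappa^2)$ slots. By Fourier inversion it is a
relation with probability
$$
\E\big[(\alpha+(1-\alpha)\bar\xi)^T\big]\le2^{-T}+2e^{-n/32},
$$
where $\bar\xi$ is the mean of $n$ uniform signs. So w.h.p.\ every
relation involves at most $M/\kappa^3$ gates. Relations form a vector
space, and a uniform element involves each gate that occurs in any of them
with probability at least $1/2$. Hence at most $2M/\kappa^3$ gates occur in
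relations at all.

Call these gates, and the gates whose outputs feed them, {\it exceptional}.
W.h.p.\ the number of regulated inputs per gate has mean square at most
$2\kappa^2$. By Cauchy--Schwarz, at most
$2M/\kappa^3+2M/\sqrt\kappa\le M/8$ gates are exceptional.

Take any fixed point. Keep its syndromes and outputs at the exceptional
gates, and prescribe zero syndrome and the matching output at all others.
This is a system of $rM$ linear equations for the external variables. It is
consistent, because the relations involve only data that were kept. So at
least $2^{n-rM}$ fixed points have all non-exceptional gates on.

We isolate these points by an expansion argument of the kind used for
expander codes \cite{SS}. Let $\sigma$ be one of them, and let another fixed
point differ from it on a set $\Delta$ with regulated part $\Delta'$. Put
$\zeta=\kappa^{-11}$ and
$\|\Delta\|=\max\{|\Delta|/(\zeta N),\,16|\Delta'|/M\}$, and suppose that
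$1\le\|\Delta\|\le2$. W.h.p.\ the out-degrees have mean square at most
$2\kappa^2$, so at most $2\sqrt\zeta KM$ slots are wired to $\Delta$. Hence
at most $2M/\sqrt\kappa\le M/8$ gates have $K/\kappa^5$ or more such slots.

Discard these gates, the exceptional gates and $\Delta'$. At least $M/2$
gates remain. Each is on in both fixed points, so by the distance of the
code it has no slot wired to $\Delta$. But $\Delta$ contains $\zeta N$
variables or $M/16$ regulated variables. The probability that some $M/2$
gates avoid some such set is at most
$$
2^M\Big[(e/\zeta)^{\zeta N}e^{-\kappa\zeta N/2}+2^Me^{-\kappa M/32}\Big]\to0 .
$$
So w.h.p.\ the range $1\le\|\Delta\|\le2$ never occurs. A step of at most
$M/16\le\zeta N$ flips changes $\|\Delta\|$ by at most one. The
$(M/16)$-cluster of $\sigma$ therefore stays within distance $\zeta N$ of
it and has at most $(e/\zeta)^{\zeta N}$ elements. There are thus at least
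$2^{n-rM}(\zeta/e)^{\zeta N}\ge2^{N/2}$ clusters. $\square$

By Theorem 2(b), all but one of these clusters together hold a vanishing
fraction of the fixed points.

\medskip
{\it Conclusion and outlook ---} Typical fixed points of a random Boolean
network have a clustered phase exactly when the mean sensitivity exceeds
one. This is also the criterion for damage spreading in the fully regulated
network. The AND-OR class is one of many that fail it once $K\ge4$. Parity
is the unique earliest class to cluster at every $K$, but this extremal
property is lost when clusters are counted without regard to their weight.
For any given list of regulatory functions, condition (\ref{eq:cond})
reduces bounds on $\alpha_d$ to a problem in one variable.

\medskip
{\it Open questions ---} We have not determined the position of $\alpha_d$
between $\alpha_-$ and $\alpha_+$ when these differ. Our geometric
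statements about typical fixed points cover $\alpha\lambda<1$ and $\alpha$
near one, and leave the interval between them untreated. Statement (ii) is
decided here only for typical fixed points. Theorem 4 shows that
sensitivity cannot be the criterion for the absence of {\it all} distant
clusters, and we do not know which classes have that stronger property.

\end{document}
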